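# The minimal loss of a quantum particle carried by a localized potential trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle bound with energy $E_b$ in an attractive $\delta$-well is to be displaced, or set in uniform motion, within a time $T$. We find how well this can be done when the trap may be moved and deformed at will but exerts no force outside a finite window. Some loss is unavoidable. The least possible loss probability is $\exp[-\pi E_bT/2\hbar+O(T^{1/3})]$, and the coefficient $\pi/2$ depends neither on the distance nor on the final velocity. The lower bound is explicit and holds for every $T$. For a fixed displacement the optimal rate is reached by the moving well together with an arbitrarily weak auxiliary field. We also obtain the exponent for windows of any width, and give it a semi-classical interpretation.

## I. Introduction

Single atoms are routinely carried by optical tweezers and by the tip of a scanning tunneling microscope. Such a trap has a finite range, while the tail of the wavefunction does not, and an atom can be lost when the trap moves. Granot and Marchewka [1] solved the case of a $\delta$-well of strength $\gamma$ that suddenly acquires a velocity $v$. They found that the particle stays trapped with probability $16/(4+\theta^2)^2$, where $\theta=v/\gamma$. In this paper we allow a time $T$ for the operation and optimize over everything a localized trap can do in that time.

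Particular acceleration ramps have been compared for wells of finite depth [2], and trajectories have been optimized against leakage and dissipation [3]. Adiabatic theorems give very small upper bounds on the loss for suitable ramps [4], but do not identify the optimum. A uniform compensating force removes the loss altogether [5,6], provided that it acts on the whole line. In control theory, a free half-line is known not to be exactly controllable from its end by solutions of bounded norm [7]. To our knowledge, the least loss compatible with localized forces has not been determined. Here we obtain its exponent, with matching bounds from both sides.

## II. The model

With $\hbar=2m=1$, the well $-\gamma\delta(x)$ has one bound state, with decay constant $\kappa=\gamma/2$ and binding energy $E_b=\kappa^2$. We measure lengths in units of $1/\kappa$ and times in units of $1/E_b$. The bound state is then $\phi(x)=e^{-|x|}$, the velocity is $v=2\theta$, and the operation occupies $|t|\le N$, where $N=E_bT/2$. The dynamics is

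$$
i\psi_t=-\psi_{xx}+V\psi,\qquad 
V=\begin{cases}-2\delta(x),&t<-N,\\ -2\delta\big(x-d-v(t-N)\big),&t>N,\end{cases}\tag{1}
$$

with $\psi=e^{it}\phi$ for $t\le-N$. The loss probability is

$$
\epsilon=1-\big|\langle e^{i\theta x}\phi(x-d)\,|\,\psi(N)\rangle\big|^2 .\tag{2}
$$

For $|t|\le N$, $V$ may be any real potential that generates a unitary evolution and exerts no force outside a window. That is, $V$ is independent of $x$ on each side of the window. By adjusting the global phase we take $V=0$ on the left side. We consider two tasks, each with a margin $\ell>0$.

* **Displacement:** $v=0$, the distance $d>0$ is prescribed, and the window is $[-\ell,d+\ell]$.
* **Launch** (the task of Ref. [1]): $v>0$ is prescribed and $d\ge0$ is free. The window extends from $-\ell$ to any finite point ahead.

Let $\epsilon_*$ be the infimum of $\epsilon$ over all such potentials. The task will enter the bounds only through

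$$
\mu=1-e^{-d}\ \ \text{(displacement)},\qquad \mu=\theta/\sqrt{4+\theta^2}\ \ \text{(launch)}.\tag{3}
$$

One function governs the problem. For $\nu=N/\cos^2\alpha$, with $0\le\alpha<\pi/2$, define

$$
J(\nu)=\max_{\tau\ge0}\Big[\nu\arctan\frac\tau N-\tau\Big]
=\nu(\alpha-\sin\alpha\cos\alpha)=\int_N^\nu\sqrt{\nu/q-1}\,dq .\tag{4}
$$

The maximum is at $\tau=N\tan\alpha$. The solution of $J(\nu)=\lambda$ is

$$
\nu_\lambda=\inf_{0<\alpha<\pi/2}\frac{\lambda+N\tan\alpha}{\alpha},\qquad \nu_0=N.\tag{5}
$$

Since $dJ/d\nu=\alpha$ and $J\le\frac23\nu\alpha^3$, we have $d(\nu^{2/3})/d(J^{2/3})\le1$. Hence

$$
0\le\nu_{\lambda'}^{2/3}-\nu_\lambda^{2/3}\le\lambda'^{\,2/3}-\lambda^{2/3}\qquad(\lambda'\ge\lambda\ge0).\tag{6}
$$

Below, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes constants independent of $N$.

## III. Free evolution of the tails

Outside the window the particle is free. Let $y>0$ be the distance from an edge of the window. We first derive a constraint obeyed by every tail, and then construct tails with a prescribed value at the edge.

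### A. A constraint on the tail

Take the left tail, $y=-\ell-x$, and put $F(t)=\int_0^\infty\chi(y)\psi\,dy$ with $\|\chi\|=1$. Let $K(t)$ be an integrable function whose transform $\tilde K(E)=\int Ke^{-iEt}dt$ vanishes for $E\le0$. We wish to bound $\int KF\,dt$. By density, we may assume that $\chi$ and $\tilde K$ are smooth, with compact supports in $(0,\infty)$.

The function

$$
\zeta(y,t)=\frac1{2\pi}\int_0^\infty dE\,\tilde K(E)e^{iEt}\int_0^y\frac{\sin[\sqrt E(y-y')]}{\sqrt E}\chi(y')\,dy'
$$

vanishes near $y=0$ and satisfies $\zeta_t+i\zeta_{yy}=iK\chi$. Beyond the support of $\chi$ it equals the rapidly decreasing wave packet

$$
\frac1{2\pi i}\int_{-\infty}^\infty{\rm sgn}(k)\,\tilde K(k^2)\,\tilde\chi(k)\,e^{iky+ik^2t}dk,
\qquad \tilde\chi(k)=\int\chi e^{-iky}dy .
$$

The norm of this packet is at most $\sup|\tilde K|\le\int|K|dt$. As $|t|\to\infty$, $\zeta$ tends to zero uniformly on bounded intervals. It therefore tends weakly to zero, and $\limsup\|\zeta\|\le\int|K|dt$.

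Since $\psi$ is free for $y>0$,

$$
\frac d{dt}\int_0^\infty\zeta\psi\,dy=iKF .\tag{7}
$$

For $t<-N$ the tail is a bounded multiple of $e^{-y}$. For $t>N$ it is a bounded multiple of $e^{-(1+i\theta)y}$, plus a remainder of norm at most $\sqrt\epsilon$. When Eq. (7) is integrated over all times, only this remainder contributes to the boundary terms. Thus

$$
\Big|\int KF\,dt\Big|\le\sqrt\epsilon\int|K|\,dt .\tag{8}
$$

### B. Tails with a prescribed edge value

Let $N\ge1$, and let $g\in C^3(\mathbb R)$ vanish outside $[-N,N]$. Put

$$
b(t)=b_i+\int_{-N}^te^{-it'}g\,dt',\qquad \hat g(E)=\int ge^{iEt}dt,\qquad \beta=\sup_{E\ge0}|\hat g(E)|,\tag{9}
$$

where $b_i$ is a constant, and define

$$
r_\pm(y,t)=\frac i{2\pi}\int\hat g(E)e^{-iEt}\,\frac{e^{ik_\pm y}-e^{-y}}{E+1}\,dE .\tag{10}
$$

Here $k_\pm=i\sqrt{-E}$ for $E<0$, and $k_\pm=\pm\sqrt E$ for $E>0$. Substitution shows that both functions $e^{it-y}b+r_\pm$ solve the free equation. The roots $k_+$ and $k_-$ continue into the upper and lower half-planes, respectively, with ${\rm Im}\,k_\pm>0$. Closing the contour there gives $r_+=0$ for $t\le-N$ and $r_-=0$ for $t\ge N$.

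The difference of the two solutions is a sine transform,

$$
r_+-r_-=-\frac2\pi\int_0^\infty\frac{k\,\hat g(k^2)}{1+k^2}\,e^{-ik^2t}\sin ky\,dk ,
$$

so that $\|r_+-r_-\|\le\beta$ by Plancherel's theorem.

Let $\omega(t)$ be a fixed smooth step that rises monotonically from 0 to 1 within $|t|<1$, and set

$$
u=e^{it-y}b(t)+r,\qquad r=(1-\omega)r_++\omega r_- .\tag{11}
$$

Then $u$ is a pure exponential for $|t|\ge N$, and $u(0,t)=e^{it}b$. It solves the free equation up to a defect:

$$
iu_t+u_{yy}=D\equiv i\dot\omega\,(r_--r_+),\qquad \int\|D\|\,dt\le\beta .\tag{12}
$$

We also need the size of $r$. At $E=-q^2$, the fraction in Eq. (10) has squared norm $1/[2q(1+q)^3]$ as a function of $y$, and this is integrable over $E<0$. We apply the Schwarz inequality to this part and to the term $e^{-y}$ at $E>0$, and Plancherel's theorem to the remaining term. At $y=0$ the $y$-derivative of the fraction is bounded by 1. Consequently, at all times,

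$$
\|r\|\le C\|g\|,\qquad |\dot b|+|\ddot b|+\sum_{j=0}^2|\partial_t^jr_y(0,t)|\le C\|g\|_{H^3},\tag{13}
$$

where the $H^3$ norm includes three derivatives of $g$. The same argument shows that $r_y$ and $r_t$ are square integrable in $y$.

## IV. Arbitrarily moving trap

Consider any admissible potential. With a suitable $\chi$, we have $F=Ae^{it}$ for $t<-N$ and $|F-Be^{it}|\le\sqrt\epsilon$ for $t>N$, where $|A|,|B|\le1$ and

$$
|A-B|\ge\mu e^{-\ell}/\sqrt2 .\tag{14}
$$

For a displacement, take $\chi=\sqrt2e^{-y}$. Then $A=e^{-\ell}/\sqrt2$ and $|B|\le e^{-d}A$. For a launch, the normalized functions $e^{-y}$ and $e^{-(1+i\theta)y}$ have squared overlap $4/(4+\theta^2)$. We can therefore choose $\chi$ to annihilate the second of them, with $B=0$ and $|A|=\mu e^{-\ell}/\sqrt2$.

Suppose that $\epsilon\le e^{-\pi\nu}$ for some $\nu>N$. Let $Y$ be the maximizing $\tau$ in Eq. (4), and define

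$$
s(t)=\frac12\ln\frac{N+t}{N-t},\qquad K(t)=-\frac{Y\,e^{-i\nu s(t)}}{(t+iY)^2}.\tag{15}
$$

In the upper half-plane $0<{\rm Im}\,s<\pi/2$. There $K$ is analytic, bounded and $O(|t|^{-2})$, so Eq. (8) applies. (Testing against such a function is the usual duality method for bounded analytic functions [8].) On the real axis $|K|=Y/(t^2+Y^2)$ for $|t|<N$, and $|K|$ is $e^{\pi\nu/2}$ times this expression for $|t|>N$. Hence $|\int KF\,dt|\le\pi$.

Let $F_0=Ae^{it}$ for $t<0$ and $F_0=Be^{it}$ for $t>0$. Then $|K(F-F_0)|\le2Y/(t^2+Y^2)$ on the whole axis, so $|\int KF_0\,dt|\le3\pi$. Rotating both half-lines onto the positive imaginary axis gives

$$
|A-B|\int_0^\infty\frac{Y}{(\tau+Y)^2}\,e^{\nu\arctan(\tau/N)-\tau}\,d\tau\le3\pi .\tag{16}
$$

The exponent is concave, vanishes at $\tau=0$, and equals $J=J(\nu)$ at $\tau=Y$. It is therefore at least $J\tau/Y$ on $[0,Y]$, and the integral is at least $(e^J-1)/4J\ge e^J/[4(1+J)]$. With Eq. (14) and $12\sqrt2\,\pi<54$, we obtain

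$$
\frac{e^J}{1+J}<e^\Lambda,\qquad \Lambda=\ell+\ln\frac{54}\mu .\tag{17}
$$

This inequality fails at $J=\Lambda+\ln(2+2\Lambda)$, because $\ln(2+2\Lambda)\le1+\Lambda$. The supposition is thus false for the corresponding $\nu$. For every $N>0$ and every admissible potential,

$$
\boxed{\ \epsilon>e^{-\pi\nu_\lambda},\qquad \lambda=\Lambda+\ln(2+2\Lambda).\ }\tag{18}
$$

No bound on the depth or speed of the trap was used, and only the left edge of the window mattered. In particular, Eq. (18) holds for the well of Ref. [1] along every trajectory that stays in $x\ge-\ell$.

## V. Moving well with an auxiliary field

We now construct potentials with a small loss, beginning with a displacement. Recovering a potential from a prescribed density is a standard method [5,9]. Here the density must also be joined to freely evolving tails.

Take two tails $u_L,u_R$ of the form (11). Let $b_L$ run from $e^{-\ell}$ to a value of modulus $e^{-\ell-d}$, and $b_R$ from $e^{-\ell-d}$ to a value of modulus $e^{-\ell}$. Let $\beta$ be the larger of their two values in Eq. (9). Assume that at all times

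$$
b_Lb_R\ne0,\qquad \|u_L\|^2+\|u_R\|^2<1-4\beta .\tag{19}
$$

The outward currents at the edges are $j_{L,R}=2\,{\rm Im}(\bar uu_y)|_{y=0}$. Define $m(t)$ by $\dot m=-j_L-j_R$, starting from the initial probability in the window. For each tail, $d\|u\|^2/dt=j+2\,{\rm Im}\langle u|D\rangle$. Therefore

$$
\big|m-1+\|u_L\|^2+\|u_R\|^2\big|\le4\beta,\tag{20}
$$

and $m>0$.

Let $a(t)$ increase smoothly from 0 to $d$ and be constant near $t=\pm N$. Inside the window we prescribe the density

$$
\rho=\phi(x-a)^2e^{2R},\qquad R=R_0(x,t)+c(t)h(x).\tag{21}
$$

Here $R_0$ is the cubic polynomial in $x$ for which $\sqrt\rho$ matches the values and slopes of $|u_{L,R}|$ at the edges. The smooth function $h$ vanishes with its slope at the edges, satisfies $0<h\le1$ between them, and equals 1 on $[-\ell/2,d+\ell/2]$.

As a function of $c$, $\int\rho\,dx$ increases from 0 to $\infty$ with positive derivative. The condition $\int\rho\,dx=m(t)$ therefore fixes a twice continuously differentiable $c(t)$.

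The current $j$ and the phase $S$ follow from $\rho_t+j_x=0$ and $j=2\rho S_x$:

$$
\begin{aligned}
j&=-j_L+\dot a\,[\rho(x)-\rho(-\ell)]-2\int_{-\ell}^x(R_t+\dot aR_x)\rho\,dx',\\
S&=t+\arg b_L+\int_{-\ell}^x\frac j{2\rho}\,dx' .
\end{aligned}\tag{22}
$$

By the definition of $m$, $j=j_R$ at the right edge.

Let $\Psi$ equal $u_L$ on the left, $\sqrt\rho\,e^{iS}$ in the window, and $e^{i\Theta}u_R$ on the right, where $\Theta=S(d+\ell,t)-t-\arg b_R$. Both $\Psi$ and $\Psi_x$ are continuous at the edges. Apart from the two defects (12), $\Psi$ solves the Schrödinger equation with

$$
V=-2\delta(x-a)+W,\qquad 
W=1-S_t-S_x^2+R_{xx}+R_x^2-2\,{\rm sgn}(x-a)R_x\tag{23}
$$

in the window, $W=0$ on its left, and $W=-\dot\Theta(t)$ on its right.

The auxiliary potential $W$ is real and bounded, and exerts no force outside the window. The evolution is unitary: in its rest frame a smoothly moving well has a fixed form domain [10], and $W$ is a bounded perturbation. Since $\Psi=\psi$ at $t=-N$, Duhamel's formula gives $\|\psi(N)-\Psi(N)\|\le2\beta$.

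At $t=N$ we have $R_0=0$ and $j=0$. Up to a constant phase, $\Psi(N)=\phi(x-d)e^{ch}$, with $h=0$ outside the window. The function $e^{2ch}-1$ has a single sign, and the region where $h=1$ carries at least $1-e^{-\ell}$ of the weight $\phi(x-d)^2$. Equation (20) then gives $|e^{2c}-1|\le4\beta/(1-e^{-\ell})$. Since $|e^{ch}-1|\le|e^{2c}-1|$, condition (19) implies

$$
\sqrt\epsilon\le\frac{6\beta}{1-e^{-\ell}} .\tag{24}
$$

A displacement can be converted into a launch. During a final interval $\delta t$, replace $W$ by $-\Xi(x)/\delta t$, where $\Xi=\theta\min(\max(x,0),2d)$. As $\delta t\to0$, the propagator of this kick tends strongly to $e^{i\Xi}$. Moreover, $\|(e^{i\Xi}-e^{i\theta x})\phi(x-d)\|\le2e^{-d}$, and $d$ can be taken as large as we wish. Hence any upper bound on the displacement loss that is uniform in $d$ also bounds $\epsilon_*$ for a launch, at every velocity.

## VI. Three protocols

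The first two protocols use Sec. V, with the chirped signal

$$
g(t)={\rm sech}^8s\;e^{i\nu s}P(s),\qquad t=N\tanh s,\qquad \nu\ge N\ge1 .\tag{25}
$$

Here $P$ is entire, has bounded derivatives on the real axis, and satisfies $|P|\le Me^{Q\,{\rm Im}\,s}$ for ${\rm Im}\,s\ge0$. Because ${\rm sech}^8s=(1-t^2/N^2)^4$, extending $g$ by zero gives a $C^3$ function. Its transform is

$$
\hat g(E)=N\int{\rm sech}^{10}s\;P(s)\,e^{i\nu s+iEN\tanh s}ds .
$$

Shift the contour to ${\rm Im}\,s=\pi/2-1/\nu$. There ${\rm Im}\tanh s\ge0$ and $|\cosh s|\ge\sin(1/\nu)\cosh({\rm Re}\,s)$. It follows that

$$
\beta\le CMN\nu^{10}e^{-\pi(\nu-Q)/2}.\tag{26}
$$

We shall normalize $g$ so that the switching function $\sigma(t)=\int_{-N}^te^{-it'}g\,dt'$ ends at $\sigma(N)=1$. A tail with initial and final edge values $b_i$ and $b_f$ is then driven by $(b_f-b_i)g$, so that

$$
b=(1-\sigma)b_i+\sigma b_f,\qquad |b_f-b_i|\le2e^{-\ell}.\tag{27}
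$$

The phase of $b_f$ is free, and it can be chosen so that $b$ never vanishes. Indeed, a zero requires $|b_i|^2|1-\sigma|^2-|b_f|^2|\sigma|^2=0$. The left side is real analytic in $(-N,N)$ and has nonzero limits at both ends. It has finitely many zeros, and each excludes only one phase. Thus only the second condition in Eq. (19) has to be checked.

### A. Fixed margin

Take $\nu=N$ and $P=N^{-2/3}p(z)$, where $z=N^{1/3}s$ and $p$ has a smooth Fourier transform of compact support. Then $Q=O(N^{1/3})$. By dominated convergence, as $N\to\infty$,

$$
\sigma=\int_{-\infty}^z{\rm sech}^{10}s'\;e^{iN(s'-\tanh s')}p(z')\,dz'\ \longrightarrow\ \int_{-\infty}^ze^{iz'^3/3}p(z')\,dz'\tag{28}
$$

uniformly in $z$.

Let $\sigma_0(z)$ be a smooth step that rises monotonically from 0 to 1 on a bounded interval, and let $\eta>0$. The allowed functions $p$ are dense in $L^1$, so we can choose $p$ close to $\sigma_0'(z)e^{-iz^3/3}$. After dividing $g$ by $\sigma(N)\approx1$, we have for large $N$

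$$
|\sigma-\sigma_0(z)|\le\eta,\qquad \|g\|_{H^3}\le CN^{-1/6},\qquad \beta\le e^{-\pi N/2+CN^{1/3}} .\tag{29}
$$

The middle bound holds because $d/dt=N^{-1}\cosh^2s\;d/ds$, so that $g$ and its first three derivatives are $O(N^{-2/3})$.

With $\sigma_0$ in place of $\sigma$, the vector $(b_L,b_R)$ would be a convex combination of two vectors of length at most $\sqrt2e^{-\ell}$. Using Eqs. (13) and (27), and $\|e^{-y}\|=1/\sqrt2$, we find

$$
\big(\|u_L\|^2+\|u_R\|^2\big)^{1/2}\le e^{-\ell}(1+2\eta)+O(N^{-1/6}).
$$

For small $\eta$ and large $N$, condition (19) holds. Equation (24) gives

$$
\epsilon_*\le e^{-\pi N+CN^{1/3}} .\tag{30}
$$

The constant and the threshold for $N$ depend only on $\ell$. The bound is therefore uniform in $d$ and covers both tasks.

For a fixed displacement the auxiliary field can also be made weak. Choose $a=d\,\sigma_0(z)$ and positive final edge values. For the left and right tails use, in place of $\sigma_0$, the respective steps $(e^{\mp a}-1)/(e^{\mp d}-1)$. Then

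$$
b_L=e^{-\ell-a}+O(\eta),\qquad b_R=e^{-\ell-d+a}+O(\eta).
$$

These are close to the edge values of $\phi(x-a)$, so Eq. (19) holds for small $\eta$ and large $N$. By Eqs. (13) and (20), $c$ and the coefficients of $R_0$ are $O(\eta)+O(N^{-1/6})$.

By Eqs. (13) and (29), the currents $j_{L,R}$, their first time derivatives, and the first two time derivatives of $a$, $b_{L,R}$ and $R_0$ are $O(N^{-1/6})$. Differentiating $\int\rho\,dx=m$ gives the same bound for $\dot c$ and $\ddot c$. Equation (22) then shows that $S_x$, $S_t-1$ and $\dot\Theta$ are $O(N^{-1/6})$. Hence

$$
\sup|W|\le C(d,\ell)\,\eta+O(N^{-1/6}).\tag{31}
$$

The bound (30) can thus be reached under any fixed positive limit on $|W|$, at the price of a larger constant in the $N^{1/3}$ term.

### B. Wide margin

For a wide margin it pays to take $\nu>N$. We use the constant $P=1/[NI(N)]$, where

$$
I(q)=\int{\rm sech}^{10}s\;e^{i\nu s-iq\tanh s}ds .
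$$

This choice gives $\sigma(N)=1$, and we need a lower bound on $I(N)$.

The function $I$ is real. Integrating the $s$-derivative of its integrand gives $qI''+10I'=(\nu-q)I$. Also,

$$
I(0)=\frac{2^9}{9!}\,|\Gamma(5+i\nu/2)|^2\ge C^{-1}e^{-\pi\nu/2}.
$$

Since $(q^{10}I')'=q^9(\nu-q)I$, the function $I$ is positive and increasing on $[0,\nu]$.

Now $w=q^5I$ satisfies the Coulomb wave equation $w''=(\nu/q-1+20/q^2)w$. Near $q=0$ we have $w'/w>\sqrt{\nu/q-1}$. At a first point of equality in $(0,\nu)$, the derivative of the left side would be $20/q^2>0$, while that of the right side is negative. This is impossible, so the inequality holds throughout $(0,\nu)$.

Integrate it from $q=1/\nu$ to $q=N$. The integral of $\sqrt{\nu/q-1}$ is $\pi\nu/2$ over $(0,\nu)$, at most 2 over $(0,1/\nu)$, and $J(\nu)$ over $(N,\nu)$. Therefore

$$
I(N)\ge C^{-1}\nu^{-10}e^{-J(\nu)} .\tag{32}
$$

Both $|\sigma|$ and $\|g\|$ are at most $2/I(N)$, and $I(N)\le2$. Equations (13), (26) and (27) give

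$$
\|u_{L,R}\|\le C\nu^{10}e^{J-\ell},\qquad \beta\le C\nu^{20}e^{J-\ell}e^{-\pi\nu/2},
$$

with absolute constants.

Suppose that $\ell>11\ln\nu_\ell$, and fix $\nu$ by $J(\nu)=\ell-11\ln\nu_\ell$. Then $\|u_{L,R}\|\le C/\nu_\ell$, and Eq. (6) gives $\nu^{2/3}\ge\nu_\ell^{2/3}-(11\ln\nu_\ell)^{2/3}$. For large $\nu_\ell$, condition (19) holds. Equation (24) yields, uniformly in $d$ and hence for both tasks,

$$
\epsilon_*\le\exp\big[-\pi\nu_\ell+C\nu_\ell^{1/3}\ln^{2/3}\nu_\ell\big].\tag{33}
$$

### C. Bare well

For comparison, let $W=0$, with $d$ or $v$ fixed. We use the familiar optimal truncation of the adiabatic series [4], with a ramp that depends on $N$.

In the frame of the well, $i\varphi_t=(H+fx)\varphi$, where $H=-\partial_x^2-2\delta(x)+1$ and $f=\ddot a/2$. The loss is the final weight of $\varphi$ orthogonal to $\phi$.

Let $N$ be large, $\Delta=N/(2\ln N)$, and $n+1\le\Delta$. Following Ref. [11], form a centered pulse $\Pi(t)$ by convolving the following nonnegative functions of unit area: a box of width $N/2$, boxes of widths $2\Delta/k$ for $k=1,\dots,n+1$, and a smooth bump of width 1. The pulse is supported inside $(-N,N)$. Placing one derivative on each of the boxes $k=1,\dots,j$ gives $|\Pi^{(j)}|\le2\,j!/(N\Delta^j)$ for $j\le n+1$.

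Take $\dot a=d\,\Pi$ for a displacement and $\ddot a=v\Pi$ for a launch. In both cases

$$
\int|f|\,dt\le C,\qquad |f^{(j)}|\le C\,j!/\Delta^{j+1}\quad(j\le n).\tag{34}
$$

Let $G$ be the inverse of $H$ on the complement of $\phi$, with $G\phi=0$. Starting from $\xi_0=\phi$, define

$$
\xi_{k+1}=G(i\dot\xi_k-fx\xi_k)+c_{k+1}\phi,\qquad i\dot c_{k+1}=f\langle\phi|x|\xi_{k+1}\rangle,\qquad c_{k+1}(-N)=0 .
$$

By parity, the matrix element does not contain $c_{k+1}$. These definitions give $H\xi_{k+1}=i\dot\xi_k-fx\xi_k$. The sum $\sum_{k<n}\xi_k$ therefore solves the equation with the defect $i\dot\xi_{n-1}-fx\xi_{n-1}$. It equals $\phi$ at $t=-N$ and is parallel to $\phi$ at $t=N$, because $f$ vanishes near both ends.

To estimate the defect, put

$$
\|\xi\|_k=\|e^{(1-k/n)|x|/2}\xi\|,\qquad M_k=\sup_{t,\ j\le n-k}(\Delta/2n)^j\,\|\partial_t^j\xi_k\|_k .
$$

The kernel of $G$ is bounded by $Ce^{-|x-x'|}+C(1+|x|+|x'|)e^{-|x|-|x'|}$, so $G$ is uniformly bounded in these norms. Also, $\|x\xi\|_{k+1}\le n\|\xi\|_k$.

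In the supremum defining $M_k$, a time derivative costs a factor $2n/\Delta$. Multiplication by $f$ costs $C/\Delta$, by Leibniz's rule and $\sum_i\binom ji\,i!\,(2n)^{-i}\le2$. The coefficient $c_{k+1}$ costs only a constant, by Eq. (34). Hence $M_{k+1}\le(Cn/\Delta)M_k$, and the defect has norm at most $(Cn/\Delta)^n$.

Taking $n=\lfloor\Delta/(eC)\rfloor$ and using Duhamel's formula, we obtain

$$
\epsilon\le e^{-c_0N/\ln N}\tag{35}
$$

for some $c_0>0$.

## VII. Asymptotics

Fix $\ell_0,\mu_0>0$, and let $N\ge1$, $\ell\ge\ell_0$ and $\mu\ge\mu_0$. For the $\lambda$ of Eq. (18), the difference $\lambda^{2/3}-\ell^{2/3}$ is bounded. Equations (6) and (18) therefore give

$$
\ln(1/\epsilon_*)\le\pi\nu_\ell+C\nu_\ell^{1/3}.
$$

For the opposite inequality we may assume that $\nu_\ell$ is large. If $\ell>11\ln\nu_\ell$, we use Eq. (33). Otherwise Eq. (6) gives $N^{2/3}\ge\nu_\ell^{2/3}-(11\ln\nu_\ell)^{2/3}$, and we use Eq. (30) with the smaller margin $\ell_0$.

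Writing $\mathcal A=\pi\nu_\ell$ and restoring the units, we obtain for both tasks

$$
\boxed{\ \ln\frac1{\epsilon_*}=\mathcal A+O\big(\mathcal A^{1/3}\ln^{2/3}\mathcal A\big),\qquad 
\mathcal A=\pi\min_{0<\alpha<\pi/2}\frac{\kappa\ell+(E_bT/2\hbar)\tan\alpha}{\alpha}.\ }\tag{36}
$$

The error constant depends only on $\ell_0$ and $\mu_0$. For a very wide margin, $\mathcal A\simeq2\kappa\ell$, which is the exponent of the probability initially out of reach.

For a fixed margin, $\nu_\ell=N+O(N^{1/3})$, and Eq. (30) removes the logarithm from the error. The largest probability to remain trapped is then

$$
\boxed{\ 1-\epsilon_*=1-\exp\Big[-\frac{\pi E_bT}{2\hbar}+O(T^{1/3})\Big].\ }\tag{37}
$$

In the units of Ref. [1] the leading exponent is $\pi\gamma^2T/8$, for every value of $\theta>0$.

The order $T^{1/3}$ cannot be reduced in general. In Sec. VI A, choose $p(z)=\int\tilde p(q)e^{iqz}dq$, with a smooth nonzero $\tilde p\ge0$ supported in $[1,2]$. The full integral in Eq. (28) tends to $2\pi\int\tilde p\,{\rm Ai}\,dq>0$, where ${\rm Ai}$ is the Airy function. The normalized $\sigma$ is therefore bounded uniformly for large $N$, and Eq. (19) holds for any sufficiently large fixed $\ell$. Now $Q=-N^{1/3}$ in Eq. (26), so that

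$$
\ln(1/\epsilon_*)\ge\pi N+\pi N^{1/3}-O(\ln N).
$$

## VIII. Semi-classical picture

The exponent has a simple interpretation, which is not needed for the derivation. To move the particle one must change its tail, and the trap can do this only through the signal at the edge of the window. That signal needs a component of size $e^{-\ell}$ at the bound-state energy $E=-1$. Any component at $E>0$ escapes.

The chirp $e^{i\nu s(t)}$ has the instantaneous energy $E=-\nu N/(N^2-t^2)$, which never rises above $-\nu/N$. Energies between this value and zero occur only at imaginary times, with $|t|=N\sqrt{\nu/(N|E|)-1}$. They are reached by tunneling along the energy axis, with amplitude $\exp(-\int|t|\,dE)$.

Reaching $E=-1$ costs a factor $e^{-J(\nu)}$, and reaching $E=0$ costs $e^{-\pi\nu/2}$. Normalization limits the amplitude of the chirp to order one, so the first factor must be at least about $e^{-\ell}$. The best choice is then $\nu=\nu_\ell$, and the square of the second factor is the loss $e^{-\mathcal A}$.

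For a fixed margin this is the Boltzmann factor of the binding energy at the temperature $2\hbar/(\pi k_BT)$. Martinetti and Rovelli assigned exactly this "diamond temperature" to an observer with lifetime $T$ [12], and chirps of the same form are the modes of a spacetime diamond [13]. Here it appears as the optimum of a nonrelativistic transport problem.

## IX. Conclusion and Discussion

We have determined how well a localized trap can displace or launch the bound state of a $\delta$-well in a given time. No protocol is lossless, and Eq. (18) bounds the loss of all of them. The least loss is $\exp[-\pi E_bT/2\hbar+O(T^{1/3})]$ for a fixed margin, and Eq. (36) gives the exponent for any margin. Neither the distance nor the final velocity enters the leading term, and deepening the trap during the operation cannot improve it.

The protocols that reach this limit use an auxiliary field. For a fixed displacement and margin it can be arbitrarily weak. In the other cases we have not bounded its strength uniformly.

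For the bare well of Ref. [1], with only its trajectory optimized, Eqs. (18) and (35) place $\ln(1/\epsilon)$ between $c_0N/\ln N$ and $\pi N+O(N^{1/3})$. Its exponent is thus fixed up to a logarithmic factor. Whether the bare well alone can reach the coefficient in Eq. (37) remains open.
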